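# A short proof of the concentration property for log-concave elliptical designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lv (2013) proved that design matrices with strongly log-concave elliptical rows have the concentration property of Fan and Lv. We prove this by comparing one density on the half-line with a Gamma density and taking one union bound over a net. The proof uses no logarithmic Sobolev inequality, no concentration-of-measure theorem and no result on Gaussian matrices. It also shows that Lv's two quantitative hypotheses can be replaced by ordinary log-concavity.

## 1. The theorem and previous work

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. A random vector is *spherical* if its law is invariant under all orthogonal maps. It is *log-concave* if it has a log-concave density.

Whitening an elliptical design gives an $n\times p$ matrix $Z$ whose rows $z_1,\dots,z_n$ are i.i.d. and spherical, with covariance $I_p$. The *concentration property* says that there are constants $c>1$ and $c_1,C_1>0$ such that each fixed $n\times q$ submatrix $\widetilde Z$ with $cn<q\le p$ satisfies

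$$
P\Big\{\lambda_{\max}(q^{-1}\widetilde Z\widetilde Z^T)>c_1\ \text{ or }\ \lambda_{\min}(q^{-1}\widetilde Z\widetilde Z^T)<c_1^{-1}\Big\}\le e^{-C_1n}. \tag{1}
$$

Fan and Lv [1] proved (1) for Gaussian rows and conjectured it for a wide class of elliptical laws. The main theorem of Lv [2, Theorem 1] proves it under two conditions:

1. The rows have density $e^{-U}$, where $\nabla^2U\succeq c_2I_p$ for a constant $c_2>0$.
2. $E|Z_{11}|\ge c_3$ for a constant $c_3>0$.

Lv's proof obtains a logarithmic Sobolev inequality from the Bakry–Émery criterion and passes it to marginals. It then controls the row norms by Herbst's argument and Condition 2. Finally, it couples the rows to Gaussian rows and invokes the Gaussian theorem of [1].

The shortest alternative I know applies concentration of measure to the Lipschitz function $Z\mapsto|\widetilde Z^Tu|$ and then uses a net, in the manner of [5]. That route still needs the concentration theorem for strongly log-concave measures. It places the singular values within $C(c_2)\sqrt n$ of $\sqrt q$, so it gives (1) only for sufficiently large $c$.

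## 2. What is new

**Theorem.** *For every $c>1$ there is a constant $c_1$, depending only on $c$, with the following property. Let $Z$ be an $n\times p$ matrix whose rows are independent, spherical and log-concave, with covariance $I_p$. Then each fixed $n\times q$ submatrix $\widetilde Z$ with $cn\le q\le p$ satisfies*

$$
P\Big\{\text{all eigenvalues of }q^{-1}\widetilde Z\widetilde Z^T\text{ lie in }[c_1^{-1},c_1]\Big\}\ge 1-e^{-q}.
$$

Condition 1 implies log-concavity, and $e^{-q}\le e^{-n}$. The theorem therefore contains Lv's, for every $c>1$ and every $n\ge1$, with $C_1=1$. It needs neither $c_2$ nor $c_3$. For example, it covers the density proportional to $e^{-\sqrt{p+1}\,|x|}$, which fails Condition 1.

The simplification comes from looking at a linear combination of the rows, which is again spherical and log-concave. Both tails of its length follow from a single comparison in one variable. These bounds are strong enough to handle both extreme eigenvalues with the same net.

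The techniques themselves are classical. Comparing a log-concave function with an exponential that crosses it once is standard in convex geometry and reliability theory. Combining a small-ball estimate with a net is standard for rectangular random matrices; see Litvak, Pajor, Rudelson and Tomczak-Jaegermann [3]. The contribution here is the resulting short proof and the weaker hypotheses. I know of no earlier appearance of this proof, but my account of the literature is from memory.

We quote one result.

**Prékopa's theorem [4].** *Marginals of a log-concave density are log-concave. Equivalently, the image of a log-concave random vector under a surjective linear map is log-concave.*

Section 4 shows that even this can be avoided, at the cost of one more paragraph.

## 3. The proof

**Lemma.** *Let $X\in\mathbb R^q$ be spherical and log-concave, with $E|X|^2=1$. Let $0<t<1$ and $K=16\log(2/t)$. Then*

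$$P\{|X|\notin[t,K]\}\le(4t)^q .$$

*Proof.* The support of $X$ is a centred ball or all of $\mathbb R^q$. In its interior the log-concave density is positive and continuous, hence radial. An even log-concave function is nonincreasing along rays from the origin. So $R=|X|$ has density $r^{q-1}h(r)$, where $h$ is nonincreasing and log-concave on $[0,\infty)$ and $0<h(0)<\infty$.

Define $a>0$ by $h(0)=a^q/(q-1)!$. Let $T$ have the Gamma density $r^{q-1}h(0)e^{-ar}$, so that

$$ET^2=q(q+1)/a^2,\qquad Ee^{aT/2}=2^q.$$

Since $\log h(r)+ar$ is concave, the set $\{r\ge 0:h(r)\ge h(0)e^{-ar}\}$ is an interval containing $0$. Hence

$$P(R>r)\le P(T>r)\qquad\text{for all }r\ge0. \tag{2}$$

Indeed, if $r$ lies in that interval, compare the two densities on $[0,r]$. Otherwise compare them on $(r,\infty)$.

Next, $h\le h(0)$ and $(q+1)^q/q!=\prod_{k=1}^q(1+1/k)^k\le e^q$ give

$$P(R\le r)\le\frac{(ar)^q}{q!}\le\Big(\frac{ear}{q+1}\Big)^q. \tag{3}$$

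The normalization $ER^2=1$ now bounds $a$ on both sides.

- By (2), $1\le ET^2=q(q+1)/a^2$. So $a\le q+1$.
- By Markov's inequality, $P(R\le2)\ge3/4$. Then (3) forces $2ea/(q+1)\ge3/4$, so $a\ge q/8$.

Substituting these bounds in (3) and (2) gives

$$P(R<t)\le(et)^q,\qquad P(R>K)\le 2^qe^{-aK/2}\le(2e^{-K/16})^q=t^q.$$

The sum is at most $(4t)^q$. ∎

*Proof of the theorem.* Put $A=q^{-1/2}\widetilde Z^T$. The extreme eigenvalues in question are the minimum and maximum of $|Au|^2$ over unit vectors $u\in\mathbb R^n$.

**Step 1: one direction.** Fix a unit vector $u$. Then $Au=q^{-1/2}\sum_iu_i\tilde z_i$, where the rows $\tilde z_i$ of $\widetilde Z$ are independent and spherical, with mean $0$ and covariance $I_q$. So $Au$ is spherical and $E|Au|^2=1$. The joint density of $Z$ is a product of log-concave densities, and $Z\mapsto Au$ is linear and onto $\mathbb R^q$. By Prékopa's theorem $Au$ is log-concave, so the lemma applies to it.

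**Step 2: all directions.** Take $t$ and $K$ as in the lemma, and put $\delta=t/(4K)<1/2$. Let $N$ be a maximal $\delta$-separated subset of the unit sphere of $\mathbb R^n$. Every unit vector is within $\delta$ of $N$. The open balls of radius $\delta/2$ centred at points of $N$ are disjoint and lie in the ball of radius $3/2$, so $\#N\le(3/\delta)^n=(12K/t)^n$.

By the lemma and $n\le q/c$, we have $t\le|Av|\le K$ for all $v\in N$, except on an event of probability at most

$$(12K/t)^n(4t)^q\le\big(48K\,t^{1-1/c}\big)^q. \tag{4}$$

Outside that event, approximation by points of $N$ gives $\|A\|\le K+\delta\|A\|$, so $\|A\|\le2K$. The same approximation then gives, for every unit vector $u$,

$$t/2=t-2K\delta\le|Au|\le2K. \tag{5}$$

Since $c>1$ and $K=16\log(2/t)$, we have $48Kt^{1-1/c}\to0$ as $t\to0$. Choose $t$, depending only on $c$, so that this quantity is at most $1/e$. Then (4) and (5) prove the theorem with $c_1=\max\{4/t^2,\,4K^2\}$. ∎

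## 4. A variant without Prékopa's theorem

The proof above is complete. The following variant shows that its one citation does not carry the difficulty. It uses Lv's radial coupling [2], but applies it before selecting columns, so no non-Gaussian marginal has to be studied.

For a standard Gaussian matrix $G$, Step 1 is immediate, because $\widetilde G^Tu\sim N(0,I_q)$. Thus (4) and (5) hold for $G$ without Prékopa's theorem.

For general $Z$, put $g_i=\rho_iz_i/|z_i|$, where the $\rho_i$ are independent $\chi_p$ variables, independent of $Z$. The $g_i$ are the rows of a standard Gaussian matrix $G$, and

$$\widetilde Z=D\widetilde G,\qquad D=\operatorname{diag}\big(|z_i|/|g_i|\big).$$

Let $t<1/4$, and apply the lemma in dimension $p$ to the $2n$ vectors $z_i/\sqrt p$ and $g_i/\sqrt p$. All diagonal entries of $D$ lie in $[t/K,K/t]$, except with probability at most $2n(4t)^p\le(8t)^q$. Since $\widetilde Z^Tu=\widetilde G^TDu$, inequality (5) for $G$ gives

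$$\frac{t^2}{2K}\le q^{-1/2}|\widetilde Z^Tu|\le\frac{2K^2}{t}\qquad\text{for all unit }u,$$

except with probability at most $(48Kt^{1-1/c}+8t)^q$. For small $t$, depending only on $c$, this is at most $e^{-q}$. ∎

## 5. Remarks

**Sphericity cannot be dropped from our theorem.** Suppose the entries of $Z$ are independent Laplace variables of variance one. The rows are then log-concave with covariance $I_p$, but

$$P\{\lambda_{\max}(q^{-1}\widetilde Z\widetilde Z^T)>c_1\}\ge P\{|\widetilde Z_{11}|>\sqrt{c_1q}\}=e^{-\sqrt{2c_1q}}.$$

This violates (1) when $q$ is proportional to $n$ and $n$ is large. So the theorem is not a special case of a bound valid for all log-concave rows with identity covariance.

**Scope.** As in [2], the constant $c_1$ is not optimized. Theorems 2–5 of [2], on the robust spark and on packing bounds, are separate results and are not treated here.
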